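# Explicit time stepping for P1-finite element approximation of linear diffusion equations on arbitrary meshes: the mean, not the worst element, sets the cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of explicit time integration for linear finite elements on meshes with arbitrarily small or flat elements. The classical stability condition is governed by the largest element frequency. We show that this maximum can be replaced by the volume mean $\mathcal S$ of the element frequencies. The mean is controlled by the total facet area and stays bounded when elements collapse. After $k$ nearest-neighbor sweeps, an unconditionally stable explicit one-step scheme has error $O(\sqrt{\mathcal S/k})$, apart from the usual discretization errors. The constant is absolute, for any mesh, diffusion matrix and dimension. A matching lower bound holds for every method that uses $k$ sweeps, linear or not. Standard explicit methods can also be run with any prescribed time step if the offending elements are rescaled, and the added error is then the square root of the mean violation of the CFL condition. For the wave equation this bound is optimal as well.

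**Keywords:** finite element method, anisotropic mesh, explicit time integration, CFL condition, mass scaling, lower bound

## 1 Introduction

Meshes that are adapted to a solution, fitted to an interface or moved with a flow often contain elements that are much smaller or flatter than the rest. With explicit time integration, a few such elements can dictate the cost of the whole computation. It has not been clear how much of this cost is unavoidable.

We address this question for the initial-boundary value problem (IBVP)

$$
\begin{cases}
\partial_t u=\nabla\cdot(\mathbb D\nabla u) & \text{in } \Omega\times(0,1],\\
u=0 \text{ on }\Gamma_D,\qquad \mathbb D\nabla u\cdot n=0 \text{ on }\Gamma_N,\\
u(\cdot,0)=u_0 .
\end{cases}\tag{1}
$$

Here $\Omega\subset\mathbb R^d$, $d\ge1$, is a bounded Lipschitz polytope, and $\mathbb D(x)$ is bounded, measurable, symmetric and uniformly positive definite. Rescaling time and space only changes $\mathbb D$, so we take both the final time and $|\Omega|$ to be one.

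For the standard discretization the answer is known. Let $M$ and $A$ be the mass and stiffness matrices. Fried [9] bounded their spectra by those of the element matrices. Huang, Kamenski, and Lang [13] proved that $\lambda_{\max}(M^{-1}A)$ equals $\max_i A_{ii}/M_{ii}$ within a factor of $2(d+1)$, for any mesh and any $\mathbb D$. A stabilized Runge–Kutta method therefore needs a number of stages of order $\max_i(A_{ii}/M_{ii})^{1/2}$, which is determined by the worst patch. Local time stepping and multirate methods [1, 5] confine the extra work to the stiff part of the mesh, but their number of substeps still grows without bound as that part degenerates.

A second line of work changes the discretization. Mass scaling is standard in explicit dynamics. Voet, Sande, and Buffa [20] derive eigenvalue bounds for it and point out that convergence studies are rare. The tempered finite element method of Quiriny et al. [17, 18] lowers the stiffness of flat elements to prevent locking, with a convergence proof for bands of such elements in elliptic problems. Peterseim and Schedensack [15] remove the CFL penalty of local refinement by passing to a subspace, and Sukumar and Tupek [19] agglomerate poor elements. There are also unconditionally stable explicit schemes, such as that of Du Fort and Frankel [7], whose consistency errors involve the inverse square of the mesh width.

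Our aim is an estimate for the cost of explicit integration in which the worst element does not appear, together with a proof that it cannot be improved. Let $\nu_K$ be the largest eigenfrequency of the element $K$, and put

$$
\mathcal S=\sum_K|K|\,\nu_K,\qquad \mathcal E(\theta)=\sum_K|K|\,(\theta\nu_K-1)_+ .
$$

For solutions with bounded fluxes and time derivatives we obtain the following.

- An explicit scheme with one sweep over the mesh per step is stable for every time step. After $k$ steps of size $1/k$, its error exceeds the usual discretization errors by at most $9\sqrt{\mathcal S/k}$ (Theorem 3.5).
- Rescaling only the elements with $\theta\nu_K>1$ gives $\lambda_{\max}\le\theta^{-2}$ and adds an error of at most $2\sqrt{\mathcal E(\theta)}$ (Theorems 3.1 and 3.2). A similar bound holds for the leapfrog scheme for the wave equation (Theorem 3.4).
- The orders $\sqrt{\mathcal S/k}$ for diffusion and $\sqrt{\mathcal E(1/k)}$ for waves are optimal among all methods that use $k$ sweeps (Theorem 4.1).

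We also prove convergence for all $L^2$ data and measurable $\mathbb D$ as soon as $k/\mathcal S\to\infty$ and $h^2\mathcal S\to0$, with no angle condition (Theorem 3.3).

The schemes are built from known ingredients: mass scaling, tempering, and the primal-dual iteration of Chambolle and Pock [3]. To our knowledge, the new points are the balance between these ingredients, the resulting bounds by a first moment of the frequencies, and the matching lower bound.

Section 2 introduces the mesh measures and some auxiliary estimates. The schemes are analyzed in Section 3, and the lower bound is proved in Section 4. Section 5 treats typical families of meshes, and Section 6 concludes.

## 2 Linear finite element approximation

Let $\mathcal T_h$ be any conforming simplicial mesh of $\Omega$ that resolves $\Gamma_D$. It has $N$ elements of diameter at most $h$, vertices $x_i$ and hat functions $\phi_i$. We write $V_h$ for the continuous piecewise linear functions that vanish on $\Gamma_D$, $I_h$ for nodal interpolation, and $\mathbb D_K$ for the average of $\mathbb D$ over $K$. The $L^2(\Omega)$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. Further, $|\xi|_{\mathbb D}^2=\xi^T\mathbb D\xi$ and $\|\xi\|_{\mathbb D}^2=\int_\Omega|\xi|_{\mathbb D}^2$, and likewise for $\mathbb D^{-1}$.

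The lumped mass form $m=\sum_K m_K$ and the stiffness form $a=\sum_K a_K$ are given by

$$
m_K(v,w)=\frac{|K|}{d+1}\sum_{x_i\in K}v(x_i)w(x_i),\qquad a_K(v,w)=\int_K\nabla v\cdot\mathbb D\nabla w .
$$

The standard semidiscrete solution $u_h(t)\in V_h$ satisfies

$$
m(\partial_tu_h,w)+a(u_h,w)=0\qquad\forall w\in V_h. \tag{2}
$$

### 2.1 Element frequencies; mesh measures

The *element frequency* $\nu_K$ is defined by

$$
\nu_K^2=\max_{0\ne w\in P_1(K)}\frac{a_K(w,w)}{m_K(w,w)} .
$$

Up to a dimensional constant, $\nu_K^2$ is the quantity $\|(F_K')^{-1}\mathbb D_K(F_K')^{-T}\|_2$ of [13], where $F_K$ maps an equilateral reference simplex to $K$. It thus measures the element in relation to the diffusion matrix. Besides $\mathcal S$ and $\mathcal E$, we use

$$
\mathcal F(\theta)=\sum_K|K|\min\{\theta\nu_K,\theta^2\nu_K^2\},\qquad\text{so that}\qquad \mathcal E(\theta)\le\mathcal F(\theta)\le\theta\mathcal S. \tag{3}
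$$

**Lemma 2.1.** *Let $H_K=(d+1)\sum_{x_i\in K}\nabla\phi_i\nabla\phi_i^T$. Then $\nu_K^2=\lambda_{\max}(\mathbb D_K^{1/2}H_K\mathbb D_K^{1/2})$. For $q\in\mathbb R^d$ and $w\in P_1(K)$,*

$$
|K|\,|q\cdot\nabla w|\le\big(|K|\,q^TH_Kq\big)^{1/2}m_K(w,w)^{1/2}. \tag{4}
$$

*Moreover,*

$$
\mathcal S\le\frac{\sqrt{d+1}}{d}\,\|\mathbb D\|_{\infty}^{1/2}\sum_K|\partial K|. \tag{5}
$$

*Proof.* Let $G$ be the matrix with columns $\mathbb D_K^{1/2}\nabla\phi_i$. Then $\nu_K^2=(d+1)\|G\|_2^2=(d+1)\lambda_{\max}(GG^T)$, which is the first claim. Inequality (4) is the Cauchy–Schwarz inequality for $\sum_i w(x_i)\,q\cdot\nabla\phi_i$. For (5), bound $\|G\|_2$ by the sum of the column norms, and note that $d\,|K|\,|\nabla\phi_i|$ is the area of the facet opposite to $x_i$. ∎

The right-hand side of (5) remains bounded when elements shrink or flatten.

### 2.2 Preliminary results

Let $\alpha,\beta\ge1$ be piecewise constant weights. The *scaled forms* are

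$$
\tilde m=\sum_K\alpha_Km_K,\qquad \tilde a=\sum_K\beta_K^{-1}a_K .
$$

Their matrices $\tilde M$ and $\tilde A$ are diagonal and of the standard sparsity, respectively. We denote by $\tilde L$ the operator on $V_h$ with matrix $\tilde M^{-1}\tilde A$. For continuous $z$ let

$$
\operatorname{osc}(z)^2=\sum_i\int_\Omega\big(z-z(x_i)\big)^2\phi_i .
$$

Jensen's inequality gives $\|z-I_hz\|\le\operatorname{osc}(z)$, and $\|w\|\le\|w\|_m\le\|w\|_{\tilde m}$ for $w\in V_h$.

**Lemma 2.2.** *Let $v,w\in V_h$, $z\in C(\bar\Omega)$, $\sigma\in L^2(\Omega)^d$ and $\psi\in W^{2,\infty}(\Omega)$. Then*

$$
|\tilde m(z,w)-(z,w)|\le\Big(\operatorname{osc}(z)+\|z\|_\infty\Big(\int_\Omega(\alpha-1)\Big)^{1/2}\Big)\|w\|_{\tilde m}, \tag{6}
$$

$$
\|\beta^{1/2}(\beta^{-1}\mathbb D\nabla v-\sigma)\|_{\mathbb D^{-1}}\le\|\beta^{-1/2}(\mathbb D\nabla v-\sigma)\|_{\mathbb D^{-1}}+\|(\beta-1)^{1/2}\sigma\|_{\mathbb D^{-1}}, \tag{7}
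$$

$$
\|\beta^{-1/2}\nabla(\psi-I_h\psi)\|_{\mathbb D}^2\le C\Big(h^2+h^4\sum_K|K|\frac{\nu_K^2}{\beta_K}\Big), \tag{8}
$$

*where $C$ depends only on $d$, $\psi$ and $\|\mathbb D\|_\infty$.*

*Proof.* For (6), apply the Cauchy–Schwarz inequality to both sums in

$$
\tilde m(z,w)-(z,w)=\sum_iw(x_i)\int_\Omega(z(x_i)-z)\phi_i+\sum_K(\alpha_K-1)m_K(z,w).
$$

For (7), write $\beta^{-1}\mathbb D\nabla v-\sigma=\beta^{-1}(\mathbb D\nabla v-\sigma)-(1-\beta^{-1})\sigma$ and use $\beta(1-\beta^{-1})^2\le\beta-1$.

For (8), let $\ell$ be a linear Taylor polynomial of $\psi$ on $K$. Then $|\nabla(\psi-\ell)|\le Ch$, and $e=I_h\psi-\ell$ has nodal values at most $Ch^2$. Hence $a_K(e,e)\le\nu_K^2m_K(e,e)\le C|K|\nu_K^2h^4$. ∎

**Lemma 2.3.** *Suppose that $E(t)\in V_h$ satisfies*

$$
\tilde m(\partial_tE,w)+\tilde a(E,w)=r(w)+(g,\nabla w)\qquad\forall w\in V_h,
$$

*with $|r(w)|\le\varrho(t)\|w\|_{\tilde m}$ and $\|\beta^{1/2}g\|_{\mathbb D^{-1}}\le\gamma(t)$. Then, for $t\le 1$,*

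$$
Y(t):=\Big(\|E(t)\|_{\tilde m}^2+\int_0^t\|E\|_{\tilde a}^2\Big)^{1/2}\le\|E(0)\|_{\tilde m}+\int_0^1\varrho+\Big(\int_0^1\gamma^2\Big)^{1/2}.
$$

*Proof.* Take $w=E$ and use $2(g,\nabla E)\le\gamma^2+\|E\|_{\tilde a}^2$. This gives $Y(t)^2\le c^2+2\int_0^t\varrho Y$ with $c^2=Y(0)^2+\int_0^1\gamma^2$. The quadratic Gronwall inequality yields $Y\le c+\int_0^1\varrho$. ∎

We call a solution *regular* if $u\in C^2([0,1];C(\bar\Omega))\cap C^1([0,1];H^1(\Omega))$ and

$$
|u|,\ |\partial_tu|,\ |\partial_t^2u|,\ |\nabla u|_{\mathbb D},\ |\nabla\partial_tu|_{\mathbb D}\le1 .
$$

By linearity, the value one is only a normalization. The spatial approximation error is measured by

$$
\eta_h=\sum_{j=0}^2\sup_t\operatorname{osc}(\partial_t^ju)+\sup_t\|\nabla(u-I_hu)\|_{\mathbb D}.
$$

We write $\tilde\eta_h\le\eta_h$ for the same quantity with the weight $\beta^{-1/2}$ inside the last norm. For smooth $u$, both are $O(h)$ under the maximum angle condition.

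## 3 Explicit time stepping with a prescribed time step

### 3.1 Scaled finite element matrices

Given $\theta>0$, we replace (2) by

$$
\tilde m(\partial_t\tilde u_h,w)+\tilde a(\tilde u_h,w)=0\qquad\forall w\in V_h. \tag{9}
$$

The first result compares (9) with (2) and needs no approximation property of the mesh.

**Theorem 3.1.** *If $\alpha_K\beta_K\ge\theta^2\nu_K^2$ for all $K$, then $\lambda_{\max}(\tilde M^{-1}\tilde A)\le\theta^{-2}$. If $\tilde u_h(0)=u_h(0)$, then for $t\le1$*

$$
\|u_h(t)-\tilde u_h(t)\|\le\int_0^1\Big(\sum_K(\alpha_K-1)\,m_K(\partial_tu_h,\partial_tu_h)\Big)^{1/2}+\Big(\int_0^1\sum_K(\beta_K-1)\,a_K(u_h,u_h)\Big)^{1/2}. \tag{10}
$$

*Proof.* The eigenvalue bound follows by summing

$$
\beta_K^{-1}a_K(w,w)\le\beta_K^{-1}\nu_K^2m_K(w,w)\le\theta^{-2}\alpha_Km_K(w,w).
$$

The difference $E=u_h-\tilde u_h$ satisfies the equation of Lemma 2.3 with $r=(\tilde m-m)(\partial_tu_h,\cdot)$ and $g=(\beta^{-1}-1)\mathbb D\nabla u_h$. Bound $r$ by the Cauchy–Schwarz inequality and $g$ by (7) with $\sigma=\mathbb D\nabla u_h$. ∎

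The stability condition constrains the product $\alpha_K\beta_K$, whereas the error involves the two factors separately. This suggests the *balanced weights*

$$
\alpha_K=\beta_K=\max\{1,\theta\nu_K\}, \tag{11}
$$

for which $\int_\Omega(\alpha-1)=\int_\Omega(\beta-1)=\mathcal E(\theta)$. In terms of waves, (11) slows down an offending element without changing its impedance. Elements with $\theta\nu_K\le1$ are left as they are. If $|\partial_tu_h|\le1$ and $|\nabla u_h|_{\mathbb D_K}\le1$ on the other elements, the right-hand side of (10) is at most $2\sqrt{\mathcal E(\theta)}$. We use (11) in the rest of this subsection and in the next.

**Theorem 3.2.** *Let $u$ be a regular solution of (1) and $\tilde u_h(0)=I_hu_0$. Then*

$$
\sup_t\|u-\tilde u_h\|\qquad\text{and}\qquad\Big(\int_0^1\|\beta^{-1/2}\nabla(u-\tilde u_h)\|_{\mathbb D}^2\Big)^{1/2}
$$

*are both at most $2\tilde\eta_h+2\sqrt{\mathcal E(\theta)}$.*

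*Proof.* Since $(\partial_tu,w)+a(u,w)=0$, the function $E=I_hu-\tilde u_h$ satisfies the equation of Lemma 2.3 with $E(0)=0$ and

$$
r(w)=\tilde m(\partial_tu,w)-(\partial_tu,w),\qquad g=\beta^{-1}\mathbb D\nabla I_hu-\mathbb D\nabla u .
$$

By (6) and (7), we may take $\varrho=\operatorname{osc}(\partial_tu)+\sqrt{\mathcal E}$ and $\gamma=\|\beta^{-1/2}\nabla(u-I_hu)\|_{\mathbb D}+\sqrt{\mathcal E}$. Hence $Y\le\tilde\eta_h+2\sqrt{\mathcal E}$. The triangle inequality finishes the proof. ∎

Any explicit Runge–Kutta method with real stability interval $[-r_s,0]$ is now stable for $\tau\le r_s\theta^2$, on every mesh. To count matrix-vector products we use the classical Chebyshev expansion of the exponential [6].

**Lemma 3.1.** *For each $k\ge1$ there is a polynomial $p_k$ of degree at most $k$ such that $|p_k(\lambda)|\le1$ and*

$$
|e^{-\lambda}-p_k(\lambda)|\le2\exp\big(-\min\{k,k^2\theta^2/2\}\big)\qquad\text{for }0\le\lambda\le\theta^{-2}.
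$$

*Proof.* Let $z=1/(2\theta^2)$ and $\cos\vartheta=1-\lambda/z$. Let $J$ be the difference of two independent Poisson variables with mean $z/2$. Then $e^{-\lambda}=\mathbb E\cos(J\vartheta)$, and we set $p_k(\lambda)=\mathbb E[\cos(J\vartheta)\mathbf 1_{|J|\le k}]$. For $0\le s\le2$ we have $\mathbb Ee^{sJ}=e^{z(\cosh s-1)}\le e^{zs^2}$. The choice $s=\min\{2,k/(2z)\}$ gives $\mathbb P(|J|>k)\le2e^{-sk/2}$. ∎

Thus $O(\theta^{-1}\sqrt{\log(1/\varepsilon)}+\log(1/\varepsilon))$ products with $\tilde A$ give $\tilde u_h(1)$ to accuracy $\varepsilon\|\tilde u_h(0)\|_{\tilde m}$. The next result removes all regularity assumptions on the solution.

**Theorem 3.3.** *Let $\Gamma_D=\partial\Omega$. Consider a sequence of meshes with $h\to0$, and integers $k$ with $k/\mathcal S\to\infty$. Assume one of the following:*

*(a) nodal interpolation of smooth functions converges in $H^1$, and $\theta=(k\mathcal S)^{-1/2}$;*

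*(b) $h^2\mathcal S\to0$, and $\theta=\max\{h^2,(k\mathcal S)^{-1/2}\}$.*

*For $u_0\in L^2(\Omega)$, define $\tilde u_h(0)$ by $\tilde m(\tilde u_h(0),w)=(u_0,w)$ for all $w\in V_h$. Then*

$$
\sup_t\|u-\tilde u_h\|\to0\qquad\text{and}\qquad\|u(1)-p_k(\tilde L)\tilde u_h(0)\|\to0 .
$$

*Proof.* In both cases $\mathcal E(\theta)\le\theta\mathcal S\to0$ and $k\theta\to\infty$. Also $k\to\infty$, because $\mathcal S\ge c/h$. For smooth $\psi$ we have

$$
\|\beta^{-1/2}\nabla(\psi-I_h\psi)\|_{\mathbb D}\to0. \tag{12}
$$

In case (b), this follows from (8), since $\beta_K\ge\theta\nu_K$ and $h^4\mathcal S/\theta\le h^2\mathcal S$.

We have $\|\tilde u_h(t)\|\le\|\tilde u_h(0)\|_{\tilde m}\le\|u_0\|$. By Lemma 3.1, it is therefore enough to prove the first limit. By linearity and density, we may assume that $u_0=\varphi$ is an eigenfunction, so that $u=e^{-\lambda t}\varphi$.

Fix $\delta>0$. Choose $\psi\in C_c^\infty(\Omega)$ within $\delta$ of $\varphi$ in $H^1$. Choose $s\in C^\infty(\bar\Omega)^d$ within $\delta$ of $\mathbb D\nabla\varphi$ in $H(\operatorname{div})$; such fields are dense in $H(\operatorname{div})$ on a Lipschitz domain [10, Theorem I.2.4]. Then $E=e^{-\lambda t}I_h\psi-\tilde u_h$ satisfies the equation of Lemma 2.3 with

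$$
e^{\lambda t}r(w)=-\lambda\big(\tilde m(\psi,w)-(\psi,w)\big)-(\lambda\psi+\nabla\cdot s,w),\qquad e^{\lambda t}g=\beta^{-1}\mathbb D\nabla I_h\psi-s .
$$

Its initial value satisfies $\tilde m(E(0),w)=\tilde m(\psi,w)-(\varphi,w)$. Note that $\|\lambda\psi+\nabla\cdot s\|\le(\lambda+1)\delta$.

By (6), (7) and (12), each of $\varrho$, $\gamma$ and $\|E(0)\|_{\tilde m}$ is at most $C\delta+o(1)$, where $C$ depends only on $\lambda$ and $\mathbb D$. Hence $\limsup\,\sup_t\|u-\tilde u_h\|\le C\delta$, and $\delta$ was arbitrary. ∎

### 3.2 The wave equation

The same scaling applies to $\partial_t^2u=\nabla\cdot(\mathbb D\nabla u)$. For brevity we take zero initial velocity, so that $u$ is even in $t$. Here *regular* means that the conditions of Section 2.2 hold on $[-1,1]$ and, in addition, $\|\partial_t^4u\|\le1$. With $\theta=\tau$ in (11), the leapfrog scheme is

$$
u^{n+1}-2u^n+u^{n-1}+\tau^2\tilde Lu^n=0,\qquad u^0=I_hu_0,\qquad u^{-1}=u^1. \tag{13}
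$$

**Theorem 3.4.** *For every mesh and every $\tau>0$, we have $\|u^n\|_{\tilde m}\le\|u^0\|_{\tilde m}$. If $u$ is regular and $t_n=n\tau\le1$, then*

$$
\|u(t_n)-u^n\|\le2\tilde\eta_h+\frac{\tau^2}{12}+3\sqrt{\mathcal E(\tau)} .
$$

*Proof.* By Theorem 3.1, $X=I-\tau^2\tilde L/2$ is self-adjoint for $\tilde m$ with spectrum in $[1/2,1]$. Stability follows because $u^n=T_n(X)u^0$, where $T_n$ is the Chebyshev polynomial.

Let $P_j(\cos\vartheta)=\sin((j+1)\vartheta)/\sin\vartheta$. On the spectrum, $\tau\tilde L^{1/2}$ corresponds to $2\sin(\vartheta/2)$ with $0\le\vartheta\le\pi/3$. Hence, in the operator norm of $\tilde m$,

$$
\|P_j(X)\|\le j+1,\qquad\|\tau\tilde L^{1/2}P_j(X)\|\le2. \tag{14}
$$

Let $\delta^2u$ be the second difference quotient at $t_n$. The error $E^n=I_hu(t_n)-u^n$ satisfies $E^{n+1}-2XE^n+E^{n-1}=\tau^2F^n$, where

$$
\tilde m(F^n,w)=\big[\tilde m(\delta^2u,w)-(\delta^2u,w)\big]+(\delta^2u-\partial_t^2u,w)+(\beta^{-1}\mathbb D\nabla I_hu-\mathbb D\nabla u,\nabla w).
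$$

The quotient $\delta^2u$ is an average of $\partial_t^2u$. By (6) and (7), we can therefore write $F^n=R^n+\tilde L^{1/2}G^n$ with

$$
\|R^n\|_{\tilde m}\le\varrho:=\sup_t\operatorname{osc}(\partial_t^2u)+\sqrt{\mathcal E}+\frac{\tau^2}{12},\qquad \|G^n\|_{\tilde m}\le\gamma:=\sup_t\|\beta^{-1/2}\nabla(u-I_hu)\|_{\mathbb D}+\sqrt{\mathcal E}.
$$

Since $E^0=0$ and $E^{-1}=E^1$, we have $E^n=\tau^2\sum_{j=0}^{n-1}P_{n-1-j}(X)F^j$, with the term $j=0$ halved. Now (14) gives $\|E^n\|_{\tilde m}\le\varrho+2\gamma$. Adding $\|u-I_hu\|\le\operatorname{osc}(u)$ proves the claim. ∎

### 3.3 An unconditionally stable explicit one-step scheme

For diffusion, Lemma 3.1 costs a logarithmic factor. It can be avoided by keeping a piecewise constant flux $\sigma^n$ as a second unknown. Given weights $\alpha_K\ge1$, we start from $u^0\in V_h$ and $\sigma^0=0$ and compute

$$
\begin{aligned}
\tilde m(u^{n+1}-u^n,w)+\tau(\sigma^n,\nabla w)&=0&&\forall w\in V_h,\\
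\frac{4\tau}{\alpha_K}H_K(\sigma_K^{n+1}-\sigma_K^n)+\mathbb D_K^{-1}\sigma_K^{n+1}&=\nabla(2u^{n+1}-u^n)|_K&&\forall K .
\end{aligned}\tag{15}
$$

A step consists of a diagonal scaling and one $d\times d$ solve per element, with no coupling between these solves. It has the form of one preconditioned primal-dual iteration [3, 16]. In the stability proof we use the proximal point interpretation of that iteration due to He and Yuan [11].

**Theorem 3.5.** *For every mesh, every $\mathbb D$, all weights $\alpha_K\ge1$ and every $\tau>0$, the scheme (15) satisfies $\|u^n\|\le\sqrt2\,\|u^0\|_{\tilde m}$.*

*Let $\tau=1/k$, $\alpha_K=\max\{1,\tau\nu_K\}$ and $u^0=I_hu_0$. Then, for every regular solution of (1),*

$$
\max_{n\le k}\|u(t_n)-u^n\|\le6\eta_h+2\tau+9\sqrt{\mathcal F(\tau)}\le6\eta_h+\frac2k+9\sqrt{\frac{\mathcal S}{k}} .
$$

*Proof.* Let $\mathbb D_h$ be the piecewise constant matrix with values $\mathbb D_K$, and put

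$$
c(\sigma,q)=4\tau^2\sum_K|K|\alpha_K^{-1}\sigma_K^TH_Kq_K .
$$

For $z=(v,\sigma)$ and $y=(w,q)$ define

$$
\begin{aligned}
\mathcal P(z,y)&=\tilde m(v,w)-\tau(\sigma,\nabla w)-\tau(\nabla v,q)+c(\sigma,q),\\
\mathcal B(z,y)&=(\sigma,\nabla w)-(\nabla v,q)+(\mathbb D_h^{-1}\sigma,q).
\end{aligned}
$$

With $z^n=(u^n,\sigma^n)$, the scheme reads

$$
\mathcal P(z^{n+1}-z^n,y)+\tau\mathcal B(z^{n+1},y)=0\qquad\forall y. \tag{16}
$$

By (4), $\tau|(q,\nabla w)|\le\frac12\|q\|_c\|w\|_{\tilde m}$. The symmetric form $\mathcal P$ is therefore an inner product, with

$$
\|y\|_{\mathcal P}^2\ge\tfrac12\big(\|w\|_{\tilde m}^2+\|q\|_c^2\big). \tag{17}
$$

Since $\mathcal B(y,y)=\|q\|_{\mathbb D_h^{-1}}^2\ge0$, the choice $y=z^{n+1}$ in (16) gives $\|z^{n+1}\|_{\mathcal P}\le\|z^n\|_{\mathcal P}$. This proves stability.

For the error estimate, let $\Pi$ denote elementwise averaging. The Cauchy–Schwarz inequality gives

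$$
|K|\,|\Pi(\mathbb D\xi)|^2_{\mathbb D_K^{-1}}\le\int_K|\xi|_{\mathbb D}^2
$$

for any field $\xi$. By Lemma 2.1, $q^TH_Kq\le\nu_K^2|q|^2_{\mathbb D_K^{-1}}$. Moreover, $\tau^2\nu_K^2/\alpha_K=\min\{\tau\nu_K,\tau^2\nu_K^2\}$. It follows that

$$
\|\Pi(\mathbb D\xi)\|_{\mathbb D_h^{-1}}\le\|\xi\|_{\mathbb D},\qquad\|\Pi(\mathbb D\xi)\|_c\le2\sqrt{\mathcal F}\,\operatorname{ess\,sup}|\xi|_{\mathbb D}. \tag{18}
$$

Set $v^n=I_hu(t_n)$, $s^n=\Pi(\mathbb D\nabla u(t_n))$ and $\delta u=u(t_{n+1})-u(t_n)$. Note that $(s^n,\nabla w)=-(\partial_tu(t_n),w)$. Inserting $(v^n,s^n)$ into (16) thus leaves the residual

$$
\big[\tilde m(\delta u,w)-\tau(\partial_tu(t_n),w)\big]+c\big(\Pi(\mathbb D\nabla\delta u),q\big)+\tau\big(\mathbb D_h^{-1}\Pi(\mathbb D\nabla\zeta),q\big),
$$

where

$$
\zeta=u(t_{n+1})-2v^{n+1}+v^n=2\big(u(t_{n+1})-v^{n+1}\big)-\big(u(t_n)-v^n\big)-\delta u .
$$

By (6), Taylor's formula and (18), the three terms are bounded by

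$$
\tau\big(\eta_h+\sqrt{\mathcal E}+\tau/2\big)\|w\|_{\tilde m},\qquad2\tau\sqrt{\mathcal F}\,\|q\|_c,\qquad\tau(3\eta_h+\tau)\|q\|_{\mathbb D_h^{-1}} .
$$

Put $\varrho=\eta_h+3\sqrt{\mathcal F}+\tau/2$, $\gamma=3\eta_h+\tau$, $e^n=(v^n,s^n)-z^n$ and $Y_n=\|e^n\|_{\mathcal P}$. Test the error equation with $e^{n+1}$ and absorb the last term into $\tau\mathcal B(e^{n+1},e^{n+1})$. With (3) and (17), this yields

$$
Y_{n+1}^2\le(Y_n+\sqrt2\,\tau\varrho)\,Y_{n+1}+\tau\gamma^2/4,\qquad\text{hence}\qquad Y_{n+1}^2\le(Y_n+\sqrt2\,\tau\varrho)^2+\tau\gamma^2/2 .
$$

By induction, $Y_n\le Y_0+\sqrt2\,t_n\varrho+\gamma\sqrt{t_n/2}$. Also $Y_0=\|s^0\|_c\le2\sqrt{\mathcal F}$ by (18). Finally, $\|u(t_n)-u^n\|\le\eta_h+\sqrt2\,Y_n$, which gives the stated constants. ∎

**Remark 3.1.** The stability argument uses only the monotonicity of $\sigma\mapsto\mathbb D_K^{-1}\sigma$. For fixed weights, the distance between two solutions in the norm of $\mathcal P$ is therefore nonincreasing also for time-dependent diffusion matrices and for nonlinear maximal monotone flux laws.

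## 4 A lower bound for all explicit methods

A *$k$-sweep method* returns a function in $V_h$ whose value at $x_i$ depends on $u_0$ only through its values on the patches of the vertices at most $k$ edges away from $x_i$. The dependence may be nonlinear. The method may use unlimited memory and full knowledge of the mesh and of $\mathbb D$.

This class contains $k$ steps of (13) or (15), the approximation $p_k(\tilde L)I_hu_0$, and every explicit Runge–Kutta method with a diagonal mass matrix and $k$ stages in total. Global solves and global reductions are excluded. The proof below uses the domain of dependence argument of Courant, Friedrichs, and Lewy [4].

**Theorem 4.1.** *There are constants $c,C,k_0>0$, depending only on $d$, with the following property. Let $0<\rho\le1/3$, $B\ge1$ and $k\ge k_0\rho^{-2}$. Take $\Omega=(0,1)^d$, $\Gamma_D=\{x_1=0\}\cup\{x_1=1\}$ and $\mathbb D=\rho^2I$. Then there are a nonobtuse mesh and a regular solution $u$ of (1) such that:*

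*(i) the elements with $\nu_K>k$ have total volume $\rho/(2B)$ and satisfy $4Bk\le\nu_K\le CBk$;*

*(ii) $\rho\le\mathcal E(1/k)\le\mathcal F(1/k)\le\mathcal S/k\le C\rho$, and $\eta_h\le4\rho$;*

*(iii) every $k$-sweep method has $L^2$ error at least $c\sqrt\rho$ at $t=1$, for one of the solutions $u$ and $-u$.*

*The same holds for the wave equation.*

*Proof.* We use the variable $y=x_1/\rho\in(0,1/\rho)$.

*The mesh.* Divide the slab $1\le y\le1+1/(2B)$ into $k+1$ equal layers. Divide the two remaining parts of the cube into layers whose thickness in $y$ lies in $[k^{-1/2}/2,k^{-1/2}]$. Each layer is a box, which we split into $d!$ simplices by the Kuhn subdivision. This gives a conforming nonobtuse mesh.

For a Kuhn simplex of a box with sides $h_j$, the diagonal entries of $H_K$ are $2(d+1)h_j^{-2}$. By Lemma 2.1, the elements of a layer of thickness $\Delta y$ therefore satisfy

$$
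2/\Delta y\le\nu_K\le C/\Delta y .
$$

Outside the slab, $\nu_K\le C\sqrt k\le k$ if $k_0$ is large enough. Inside it, $1/\Delta y=2B(k+1)$. This proves (i). It also gives

$$
\mathcal E(1/k)\ge\frac{\rho}{2B}(4B-1)\ge\rho,\qquad\mathcal S\le C(\sqrt k+\rho k)\le C\rho k .
$$

*The solution.* Fix a nonzero $\chi\in C_c^\infty(1/2,1)$ with $\chi\ge0$ and $|\chi^{(j)}|\le1$ for $j\le5$. Let $u_0=\chi(y)$. Then $u=U(y,t)$, where $U$ solves $U_t=U_{yy}$, or $U_{tt}=U_{yy}$, on $(0,1/\rho)$ with Dirichlet conditions.

Extend $\chi$ to an odd periodic function. The heat kernel, or d'Alembert's formula, shows that $|\partial_y^jU|\le1$ for $j\le5$. Hence $u$ is regular. Since $I_hu$ is the one-dimensional interpolant of $U$, each of the four terms of $\eta_h$ is at most $k^{-1/2}\le\rho$. This completes the proof of (ii).

*The error.* Let $G=\{3/2<y<2\}$. For the wave equation, $U(y,1)=\chi(y-1)/2$ on $G$. For the heat equation, the maximum principle bounds $U$ from below by the Dirichlet solution on $(0,3)$ with the same initial value. That solution is positive at $t=1$ and independent of $\rho$. In both cases,

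$$
\|u(1)\|_{L^2(G)}\ge c\sqrt\rho .
$$

An edge crosses at most one layer. If $x_i$ lies in $\{y\ge1+1/(2B)\}$, the patches of all vertices at most $k$ edges away from $x_i$ thus lie in $\{y\ge1\}$, where $u_0=0$. A $k$-sweep method therefore returns the same function on $G$ for the data $u_0$ and $-u_0$. By the triangle inequality, one of the two errors is at least $\|u(1)\|_{L^2(G)}$. ∎

On these meshes the terms $\eta_h$ and $1/k$ are $O(\rho)$, while Theorems 3.4 and 3.5 bound the error by $C\sqrt\rho$. Both schemes are thus optimal up to a constant, and the exponent $1/2$ cannot be raised.

Since $B$ is arbitrary, the first power of $\nu_K$ is also exact. Suppose that $(s-1)_+$ in the definition of $\mathcal E$ were replaced by a function that vanishes on $[0,1]$ and is $o(s)$ as $s\to\infty$. Letting $B\to\infty$ would then give an error bound $O(\rho)$, which contradicts (iii) for small $\rho$.

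**Remark 4.1 (Comparison with earlier results).** Consider one of the $k$ interior planes of the slab. Let $w\in V_h$ be one on this plane and zero at all other vertices. Then $a(w,w)=2\rho/\Delta y$ and $m(w,w)=\rho\Delta y$, so $\lambda_{\max}(M^{-1}A)\ge8B^2k^2$. A stabilized Runge–Kutta method for (2), the setting of [13], therefore needs at least of order $Bk$ stages. This is unbounded as $B\to\infty$, whereas the error bound for $k$ steps of (15) is independent of $B$.

Diagonal mass scaling alone has the same defect. If $A$ is unchanged and $\lambda_{\max}\le k^2$, each of these planes must carry a mass of at least $a(w,w)/k^2$. The slab then has mass at least $4\rho B$, while (11) with $\theta=1/k$ adds only $O(\rho)$. In general, taking $\beta=1$ or $\alpha=1$ in (10) leads to the second moment $\sum_K|K|(\theta^2\nu_K^2-1)_+$, which no facet area controls. The artificial inertia $\tau^2A_{ii}$ of the Du Fort–Frankel scheme likewise sums to a second moment.

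## 5 Examples

In the following examples $\mathbb D$ is fixed, and the constants may depend on it.

**Example 5.1 (Arbitrary grading).** On a shape-regular mesh, $\nu_K\le C|K|^{-1/d}$. Hölder's inequality gives $\mathcal S\le CN^{1/d}$ and, for $d\ge2$, $\mathcal F(\tau)\le C\tau^2N^{2/d}$, whatever the size of the smallest element. For $d\ge2$ and $\tau\sim N^{-2/d}$, the scheme (15) thus has error $O(\eta_h+N^{-1/d})$ for regular solutions. This is the forward Euler step of a uniform mesh with the same number of elements.

**Example 5.2 (Layer-adapted meshes).** Take a tensor-product grid with $n$ intervals of arbitrary lengths in each direction, and its Kuhn subdivision. Then $\nu_K\le C\sum_jh_j^{-1}$, so that $\mathcal S\le Cn$ for all aspect ratios. By Theorem 3.3(a), convergence holds for all $L^2$ data with any $k$ such that $k/n\to\infty$, provided that $h\to0$.

**Example 5.3 (Slivers and cut elements).** Suppose only that $N\le Ch^{-d}$. By (5), $\mathcal S\le C/h$, so Theorem 3.3(b) applies whenever $kh\to\infty$. No assumption on the element shapes is needed. This includes meshes with bands of caps, on which the standard method locks [14, 17].

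Suppose in addition that $\nu_K\le C/h$ except on elements of total facet area $O(1)$, for instance those along a fixed interface. Take $\theta=h^2$. Then $\mathcal E(\theta)=O(h^2)$, and (8) gives $\tilde\eta_h=O(h)$ for smooth $u$. Theorem 3.2 yields an error of order $h$, however degenerate the exceptional elements are.

## 6 Conclusions

The sharp stability bound of [13] shows that the standard explicit method pays for its worst patch. Theorems 3.5 and 4.1 show that explicit methods as a class need not do so. Apart from the spatial error, the best error attainable with $k$ sweeps has the exact order $\sqrt{\mathcal S/k}$, in the worst case over meshes and diffusion matrices. The relevant quantity is the mean of the element frequencies, and hence at most a multiple of the total facet area.

For standard integrators, the CFL condition needs to hold only in the mean. The balanced scaling (11) changes two numbers per offending element, and the error it adds is controlled by the computable quantity $\mathcal E(\theta)$.

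The results have limits. The rates require bounded fluxes and time derivatives, while Theorem 3.3 gives convergence without a rate in the general case. The lower bound concerns estimates that are uniform in the mesh and in $\mathbb D$, and it does not exclude faster convergence for a particular problem. When high accuracy is needed on the degenerate elements themselves, local time stepping or implicit methods may be preferable. We have not tested the schemes numerically. Extensions to higher-order elements on meshes such as those of [2, 8, 12] remain to be studied.
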